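\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[a4paper,ignoreall]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\gf}{{\mathbb F}}

\begin{document}

\title[Almost bent functions not equivalent to permutations]{On Reciprocal Cube Roots of a Subspace and Almost Bent Functions not Equivalent to Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every odd $n\ge 15$ the almost bent function $x^3+\tr(x^9)$ on $\gf_{2^n}$ is not CCZ-equivalent to a permutation. Carlet, Charpin and Zinoviev conjectured in 1998 that every almost bent function is EA-equivalent to a permutation. The infinite family of counterexamples known so far is CCZ-equivalent to Gold permutations; ours appears to be the first for which the conjecture fails even up to CCZ-equivalence. More generally, let $G$ be any function with values in a subspace of dimension at most $(n-5)/10$. We prove that $x^3+G(x)$ is CCZ-equivalent to a permutation only if it is EA-equivalent to one, and that this never happens for an APN function $x^3+\Lambda(x^9)$ of this kind with $\Lambda\neq0$ linear. The main tool is a theorem on the span of the elements $\beta^{-1/3}$, where $\beta$ runs over a subspace too small for Weil's bound to be of use.
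\end{abstract}

\maketitle

\section{Introduction}
Let $q=2^n$, where $n$ is odd unless stated otherwise. Every $\beta\in\gf_q^*$ has a unique reciprocal cube root $\beta^{-1/3}$. By a subspace we mean an $\gf_2$-subspace, and for a subspace $U$ of $\gf_q$ we write
$$U^{-1/3}=\{\beta^{-1/3}:\ \beta\in U,\ \beta\ne0\}.$$
We are interested in how small a subspace containing $U^{-1/3}$ can be. The same question for $\beta^{-1}$ in place of $\beta^{-1/3}$ has been studied in \cite{csajbok,ggsz,mattarei-1,mattarei-2}, starting from the following result of \cite{ggsz,mattarei-1}.

\begin{result}\label{inverseclosed}
A nonzero subspace of a finite field of characteristic $2$ which contains the inverses of its nonzero elements is a subfield.
\end{result}

For large subspaces, character sums answer our question. Let $\tr$ be the absolute trace and $\psi(x)=(-1)^{\tr(x)}$. Orthogonal complements $U^\perp$ and adjoints $L^*$ of linear maps are taken with respect to the form $\tr(xy)$. We use Weil's bound in the following form (see \cite{moreno}).

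\begin{result}\label{weil}
Let $f=\sum_{i=-d_1}^{d_2}f_ix^i$, with $d_1,d_2\ge0$, be a nonzero Laurent polynomial over $\gf_q$ in which only odd exponents occur. Then
$$\Big|\sum_{a\in\gf_q^*}\psi(f(a))\Big|\le(d_1+d_2)\sqrt q.$$
\end{result}

Let $U$ and $X$ be subspaces. Averaging the sums for $f=\alpha x+\epsilon x^{-3}$ over $\alpha\in X^\perp$ and $\epsilon\in U^\perp$ gives
\begin{equation}\label{count}
|U^{-1/3}\cap X|\le\frac{|U|\,|X|}{q}+4\sqrt q.
\end{equation}
This says nothing when $|U|\le4\sqrt q$, and our application needs subspaces in that range. Section 2 deals with them.

We now describe the application. A function $F:\gf_q\to\gf_q$ is \textit{almost perfect nonlinear} (APN) if $F(x+a)+F(x)=b$ has at most two solutions for every $a\ne0$ and every $b$. Its Walsh transform is
$$W_F(\alpha,\beta)=\sum_{x\in\gf_q}\psi(\alpha x+\beta F(x)),$$
and $F$ is \textit{almost bent} (AB) if $W_F(\alpha,\beta)\in\{0,\pm2^{(n+1)/2}\}$ whenever $\beta\neq0$. AB functions give the best possible resistance to both differential and linear cryptanalysis, and every quadratic APN function in odd dimension is AB \cite{ccz}. Two functions $F,F'$ are \textit{EA-equivalent} if $F'=A_1\circ F\circ A_2+A_3$, with the $A_i$ affine and $A_1,A_2$ bijective. They are \textit{CCZ-equivalent} if an affine permutation of $\gf_q^2$ maps the graph of one onto the graph of the other. The second relation is the coarser one, and both preserve the APN and AB properties.

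Many quadratic APN families are known, such as the one completed by Bracken, Tan and Tan in \cite{btt}. Since most block ciphers need invertible S-boxes, a basic question about any such family is whether it leads to permutations. In even dimension the only known APN permutation, which has $n=6$, was obtained from a quadratic function by CCZ-equivalence \cite{bdmw}. Negative results for several families in even dimension are given in \cite{bellini,gl,gp}.

In odd dimension the expectation was the opposite. Carlet, Charpin and Zinoviev \cite{ccz} conjectured that every AB function is EA-equivalent to a permutation. Budaghyan, Carlet and Pott \cite{bcp} found a counterexample for $n=5$, and Li and Wang \cite{liwang-2} proved that the same formula gives one for every odd $n\ge5$. These functions are, however, CCZ-equivalent to Gold permutations. This leaves the question of whether every AB function is \textit{CCZ-equivalent} to a permutation. To our knowledge it has been answered, negatively, only by computer in small dimensions; see \cite{calderini} for computations of this kind. We show that the answer is negative in every odd dimension $n\geq15$. The examples are the following functions of Budaghyan, Carlet and Leander \cite{bcl-1,bcl-2}.

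\begin{result}\label{bcl}
Let $\lambda\in\gf_q^*$. The function
$$F_1(x)=x^3+\lambda^{-1}\tr(\lambda^3x^9)$$
is APN. If $3\mid n$ and $\tr_3$ denotes the trace onto $\gf_8$, then
\begin{align*}
F_2(x)&=x^3+\lambda^{-1}\tr_3(\lambda^3x^9+\lambda^6x^{18}),\\
F_3(x)&=x^3+\lambda^{-1}\tr_3(\lambda^6x^{18}+\lambda^{12}x^{36})
\end{align*}
are APN as well.
\end{result}

The link with subspaces is the following criterion \cite{bdmw,cp}.

\begin{result}\label{criterion}
A function $F:\gf_q\to\gf_q$ is CCZ-equivalent to a permutation if and only if $\gf_q^2=Z_1\oplus Z_2$ for two $n$-dimensional subspaces $Z_1,Z_2$ such that $W_F$ vanishes on $(Z_1\cup Z_2)\setminus\{0\}$.
\end{result}

The proofs in even dimension rest on the bent components of the function, which have no Walsh zeros. An AB function has no bent components. Moreover, the functions above share all but one or two dimensions of their components with the permutation $x^3$, so they have very large subspaces of Walsh zeros. A different argument is therefore needed.

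In Section 2 we prove that if $\dim U$ is at least about $n/2$ and $U^{-1/3}$ lies in a subspace of slightly larger dimension, then that subspace is the whole field (Theorem \ref{span}). In Section 3 we use this to decide when an arbitrary perturbation of $x^3$ of small rank is CCZ-equivalent to a permutation (Theorem \ref{ccztoea}). We then exclude the functions of Result \ref{bcl} (Theorem \ref{main} and Corollary \ref{families}). No computer calculations are used.

\section{The Span of the Reciprocal Cube Roots of a Subspace}
Let $U$ be a subspace of $\gf_q$ of dimension $s\ge1$. Its subspace polynomial is additive,
$$Q(z)=\prod_{\beta\in U}(z+\beta)=\sum_{r=0}^su_rz^{2^r},\qquad u_s=1,\quad u_0\ne0.$$
For $k\ge0$ put $p_k=\sum_{\beta\in U\setminus\{0\}}\beta^{-k}$, so that $p_0=1$ and $p_{2k}=p_k^2$. Since $Q'=u_0$, taking the logarithmic derivative of $Q$ gives
\begin{equation}\label{series}
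\frac{u_0z}{Q(z)}=\sum_{k\ge0}p_kz^k.
\end{equation}
We write $\wt(k)$ for the number of ones in the binary expansion of an integer $k\ge0$.

The idea of comparing one subspace polynomial with the reciprocal of another comes from Mattarei \cite{mattarei-1,mattarei-2}. In our situation one polynomial divides the other with a large cofactor, and we expand this cofactor both at $0$ and at infinity.

\begin{lemma}\label{gap}
Let $c\ge1$, and suppose that $U^{-1/3}$ is contained in a subspace $X$ with $\dim X\le s+c$. Then
$$p_{2^i-1}=0\qquad\mbox{for all }i\mbox{ with }c<i\le s-c-2.$$
\end{lemma}

\begin{proof}
We may assume $s\ge2c+3$. Enlarging $X$ inside an algebraic closure of $\gf_q$, we may also assume $\dim X=s+c$. Put $h=2^s$ and $N=2^{s+c}$.

We start with the polynomial $C(w)=\prod_{x\in X}(w+x^3)$, which is monic of degree $N$. Write the subspace polynomial of $X$ as $P=P_0+P_1$, where $P_0$ collects the terms $z^{2^i}$ with $i$ even and $P_1$ those with $i$ odd. If $\omega$ has order $3$, then $P(\omega z)=\omega P_0(z)+\omega^2P_1(z)$. Hence
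$$C(z^3)=P(z)P(\omega z)P(\omega^2z)=P_0(z)^3+P_1(z)^3.$$
So every exponent occurring in $C$ has the form
$$\gamma=\frac{2^{i+1}+2^j}{3},\qquad 0\le i,j\le s+c,\quad i\equiv j\pmod 2.$$
We need two properties of these numbers.
\begin{itemize}
\item[(a)] If $\gamma\ne N$, then $\gamma\le3N/4$.
\item[(b)] The binary expansion of $\gamma-1$ has no two consecutive zeros below its leading digit.
\end{itemize}
For (a), the second largest value is taken at $(i,j)=(s+c,s+c-2)$. For (b), note that $3\gamma=2^v(1+2\cdot4^y)$ for some $v,y\ge0$, so that
$$\gamma-1=(2^v-1)+2^{v+1}(1+4+\cdots+4^{y-1}).$$

Next, let
$$R(w)=\prod_{\beta\in U\setminus\{0\}}(1+\beta w)=w^hQ(1/w)=\sum_{r=0}^su_rw^{h-2^r}.$$
The roots $1/\beta$ of $R$ are distinct, and they are cubes of elements of $X$. Therefore $C=RM$ for a polynomial $M$ of degree $N-h+1<N$.

We first expand $M=C/R$ in powers of $1/w$. By (\ref{series}) and (a),
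$$M=u_0^{-1}w^{N-h+1}\Big(\sum_{k\ge0}p_kw^{-k}\Big)\big(1+O(w^{-N/4})\big).$$
Thus, for $0\le k<N/4$, the coefficient of $w^{N-h+1-k}$ in $M$ is $p_k/u_0$.

Now we expand at $0$. As $R\equiv1\bmod w^{h/2}$, we have $R^{2^{c+1}}\equiv1\bmod w^N$, and so
$$M\equiv C\cdot R\,R^2R^4\cdots R^{2^c}\pmod{w^N}.$$
It follows that every exponent occurring in $M$ has the form
$$\gamma+\sum_{i=0}^c2^i(h-2^{r_i})=\gamma+2N-h-\rho,\qquad\mbox{where }\rho=\sum_{i=0}^c2^{i+r_i},\quad 0\le r_i\le s.$$
Here $\rho<2N$ and $\wt(\rho)\le c+1$.

Suppose that $0\le k<N/4$ and $p_k\ne0$. Comparing the two expansions gives $\rho=N+k+\gamma-1$ for some $\gamma$ and $\rho$ as above. Since $N\le\rho<2N$, this implies
\begin{equation}\label{weight}
\wt(k+\gamma-1)\le c.
\end{equation}

Finally, let $c<i\le s-c-2$ and take $k=4^c(2^i-1)$. Then $k<2^{s+c-2}=N/4$. If $\gamma-1<4^c$, then $\wt(k+\gamma-1)\ge\wt(k)=i>c$. If $\gamma-1\ge4^c$, then by (b) there are at least $c$ ones among the lowest $2c$ digits of $\gamma-1$. These are also the lowest $2c$ digits of $k+\gamma-1$, which has a further one in a higher position. In both cases (\ref{weight}) fails. Hence $p_{2^i-1}^{\,4^c}=p_k=0$.
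\end{proof}

The proof of the lemma did not use the size of the field containing $U$. We now do so, and the parity of $n$ becomes decisive.

\begin{theorem}\label{span}
Let $c\ge1$ and let $n\ge10c+5$ be odd. Suppose that $U$ and $X$ are subspaces of $\gf_q$ with
$$U^{-1/3}\subseteq X,\qquad \dim U\ge\frac{n+1}2-c,\qquad\dim X\le\dim U+c.$$
Then $\dim U\ge n-c$ and $X=\gf_q$.
\end{theorem}

\begin{proof}
Let $s=\dim U$ and $d=n-s$. The hypotheses give $s\ge4c+3$.

We first recall a classical identity of Carlitz type (see \cite{gekeler}). Put $Q_0=Q/u_0$ and
$$g(z)=\sum_{i\ge0}g_iz^{2^i},\qquad g_i=p_{2^i-1}.$$
By (\ref{series}), $Q_0(z)\sum_kp_kz^k=z$. For $i\geq1$, the coefficient of $z^{2^i}$ in this equation gives
$$\sum_{r\le\min(i,s)}\frac{u_r}{u_0}\,g_{i-r}^{2^r}=0,$$
because $p_{2^i-2^r}=g_{i-r}^{2^r}$. This says that $Q_0(g(z))=z$ as formal power series.

Let $V=Q_0(\gf_q)$, a subspace of $\gf_q$ of dimension $d$. Let $S$ be its subspace polynomial, scaled so that the coefficient of $z$ is $1$. Then $S(Q_0(z))$ has degree $q$, vanishes on $\gf_q$ and has linear term $z$, so it equals $z^q+z$. Substituting $g(z)$ for $z$ gives $S(z)=g(z)^q+g(z)$. As $d<n$, we obtain
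$$S(z)=\sum_{i=0}^dg_iz^{2^i},\qquad g_0=1,\quad g_d\ne0.$$

Assume that $d>c$, and let $m$ be the least index with $m>c$ and $g_m\ne0$. By Lemma \ref{gap}, $s-c-1\le m\le d$. We write additive polynomials over $\gf_q$ as polynomials in the squaring map $\tau$, with $\tau a=a^2\tau$; degrees below are degrees in $\tau$. Then
$$S=f+A\tau^m,\qquad\deg f\le c,\quad\deg A=d-m,$$
where both $f$ and $A$ have nonzero constant term. Put
$$\delta=n-2s=d-s,\qquad r=d-m,\qquad j=2m-n=\delta-2r.$$
The bounds on $s$ and $m$ give
\begin{equation}\label{sizes}
-c-1\le\delta\le2c-1,\qquad 0\le r\le\delta+c+1.
\end{equation}
Also $j\ne0$, since $n$ is odd.

Let $x\in V$ and $y=\tau^m(x)$. Then $f(x)=A(y)$. Apply $\tau^m$ to this equation and use $\tau^{2m}=\tau^j$ on $\gf_q$, where $\tau$ is invertible. We get
$$\tilde f(y)=\tilde A\tau^j(x),$$
where the tilde means that the coefficients are raised to the power $2^m$.

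We eliminate $y$ from these two equations. There are polynomials $B_1,B_2$, not both zero, with
$$B_1A=B_2\tilde f,\qquad\deg B_1\le c,\quad\deg B_2\le r,$$
because this is a homogeneous linear system of $c+r+1$ equations in $c+r+2$ unknowns. Since $A$ and $\tilde f$ have nonzero constant terms, $B_1$ and $B_2$ are both nonzero and have the same lowest exponent $\nu$. The Laurent polynomial
$$D=B_1f+B_2\tilde A\tau^j$$
vanishes on $V$. Its two summands have lowest exponents $\nu$ and $\nu+j$. These are different, so $D\ne0$.

The exponents of the first summand lie in $[0,2c]$, and those of the second in $[\delta-2r,\delta]$. By (\ref{sizes}), all of them lie in $[-(\delta+2c+2),\,2c]$. After multiplying $D$ on the left by a power of $\tau$, we therefore have a nonzero polynomial of degree at most $\delta+4c+2$ in $\tau$ that vanishes on $V$. Hence
$$s+\delta=\dim V\le\delta+4c+2,$$
which contradicts $s\ge4c+3$. So $d\le c$.

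If $X\ne\gf_q$, then (\ref{count}) gives $|U|-1\le|U|/2+4\sqrt q$. This is impossible, because $|U|\ge2^{n-c}>64\sqrt q$.
\end{proof}

\begin{remark}
Subfields show that neither hypothesis on $n$ can simply be dropped. If $n=2m$ with $m$ odd, then $U=X=\gf_{2^m}$ contains a reciprocal cube root of each of its nonzero elements. If $n$ is an odd multiple of $3$, the same holds for $U=X=\gf_{2^{n/3}}$. So the range of $c$ in Theorem \ref{span} cannot be extended beyond about $n/6$.
\end{remark}

\section{A Family of AB Functions not Equivalent to Permutations}
In this section $E$ is a subspace of $\gf_q$ of dimension $c\ge1$, $H=E^\perp$, and $n\ge10c+5$ is odd. We use the well-known description of the Walsh zeros of $x^3$: for $\beta\neq0$,
\begin{equation}\label{gold}
W_{x^3}(\alpha,\beta)=0\quad\Longleftrightarrow\quad\tr(\alpha\beta^{-1/3})=0.
\end{equation}
Indeed, the quadratic form $\tr(\beta x^3)$ has radical $\{0,\beta^{-1/3}\}$, and it takes the value $1$ at $\beta^{-1/3}$.

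Li and Wang \cite{liwang-1} determined the linear maps $L$ for which $x^3+L(x)$ is a permutation. We need a version of their result in which only the components in $H$ are known to be balanced.

\begin{lemma}\label{linear}
Let $\ell:\gf_q\to\gf_q$ be $\gf_2$-linear, and suppose that $\tr(\ell(\beta)\beta^{-1/3})=0$ for all nonzero $\beta\in H$. Then there is $e\in\gf_q$ such that
$$\ell(\beta)=e^2\beta+(e\beta)^{1/2}\qquad\mbox{for all }\beta\in H.$$
\end{lemma}

\begin{proof}
For an integer $k$, let $w(k)$ be the binary weight of the residue of $k$ modulo $q-1$ in $[0,q-2]$. Recall that $w(k+k')\le w(k)+w(k')$. Let $\epsilon_1,\dots,\epsilon_c$ be a basis of $E$, and put
$$T(k)=\sum_{\beta\in H\setminus\{0\}}\beta^{-k}=\sum_{\beta\in\gf_q^*}\beta^{-k}\prod_{i=1}^c\big(1+\tr(\epsilon_i\beta)\big)\in\gf_q.$$
Expanding the product shows that $T(k)=0$ if $w(k)>c$. It also shows that, for a set $I\subset\{0,\dots,n-1\}$ of size $c$,
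\begin{equation}\label{moore}
T\Big(\sum_{r\in I}2^r\Big)=\det\big(\epsilon_i^{2^r}\big)_{1\le i\le c,\ r\in I}.
\end{equation}

Write $\ell(\beta)=\sum_{r=0}^{n-1}l_r\beta^{2^r}$. As $n$ is odd, $\tr(x)=\sum_{y=0}^{n-1}x^{4^y}$. Multiplying the hypothesis by $\beta^{1/3}$, we obtain
\begin{equation}\label{expanded}
\sum_{y=0}^{n-1}\ell(\beta)^{4^y}\beta^{-k_y}=0\qquad(\beta\in H\setminus\{0\}),
\end{equation}
where $k_y$ is the residue of $(4^y-1)/3=1+4+\cdots+4^{y-1}$ modulo $q-1$. The ones of $k_y$ are in the positions $0,2,\dots,2y-2$, read modulo $n$. Position $n-2$ is never among them.

Let $J$ be any subset of $\{2c+2,\dots,n-3\}$ of size $c+1$, and put $m=\sum_{r\in J}2^r$. Then $k_y+m\le q-2$, and we claim that
$$w(k_y+m)\ge c+2\qquad\mbox{for }1\le y\le n-1.$$
If $y\le c+1$, the ones of $k_y$ and of $m$ are in different positions, so the weight is $y+c+1$. If $y>c+1$, then $k_y+m$ has ones in the positions $0,2,\dots,2c$, and at least one more in a position $\ge2c+2$. This proves the claim. Consequently $w(k_y+m-2^r)>c$ for all $y\geq1$ and all $r$.

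Now multiply (\ref{expanded}) by $\beta^{-m}$ and sum over $H\setminus\{0\}$. Only the term $y=0$ survives, and so
$$\sum_{r=0}^{n-1}l_r\,T(m-2^r)=0.$$
If $r\notin J$, subtracting $2^r$ from $m$ replaces the next one (in cyclic order) by a nonempty run of ones, so $w(m-2^r)>c$. For $r\in J$ we apply (\ref{moore}). The equation then says that the square matrix with rows
$$(l_r)_{r\in J},\quad(\epsilon_1^{2^r})_{r\in J},\quad\dots,\quad(\epsilon_c^{2^r})_{r\in J}$$
is singular. This holds for every $J$. On any $c$ consecutive positions the last $c$ rows form a nonsingular Moore matrix. Hence there are $\lambda_1,\dots,\lambda_c\in\gf_q$ with
$$l_r=\sum_{i=1}^c\lambda_i\epsilon_i^{2^r}\qquad\mbox{for }2c+2\le r\le n-3.$$
Subtracting $\sum_i\lambda_i\tr(\epsilon_i\beta)$ from $\ell(\beta)$ does not change $\ell$ on $H$. So, reading indices modulo $n$, we may assume that
$$\ell(\beta)=\sum_{r=-2}^{2c+1}l_r\beta^{2^r}.$$

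Put $\beta=a^{-3}$. Then $\tr(\ell(\beta)a)=\tr(f(a))$, where
$$f(a)=l_{-2}^4\,a+\big(l_{-1}^2+l_0^{1/2}\big)a^{-1}+\sum_{r=1}^{2c+1}l_r\,a^{1-3\cdot2^r}.$$
The exponents of $f$ are odd, distinct, and different from $-3$. If $f\neq0$, then the hypothesis and Result \ref{weil} give
$$2^{n-c}-1=\frac1{2^c}\sum_{\epsilon\in E}\sum_{a\in\gf_q^*}\psi\big(f(a)+\epsilon a^{-3}\big)\le3\cdot2^{2c+1}\sqrt q,$$
which is false for $n\ge10c+5$. So $f=0$. This means that $l_0=l_{-1}^4$ and that all other $l_r$ vanish. We take $e=l_{-1}^2$.
\end{proof}

The next theorem makes no assumption on the degree or the differential properties of $G$. In particular, it covers every function obtained from $x^3$ by at most $c$ switchings in the sense of Edel and Pott \cite{edelpott}. The passage from a subspace of Walsh zeros to the pair $(U,X)$ in its proof is standard; compare \cite{bellini,cp}.

\begin{theorem}\label{ccztoea}
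Let $E$ be a subspace of $\gf_q$ of dimension $c\ge1$, let $n\ge10c+5$ be odd, and let $G:\gf_q\to E$ be any function. The following are equivalent for $F(x)=x^3+G(x)$.
\begin{itemize}
\item[(i)] $F$ is CCZ-equivalent to a permutation.
\item[(ii)] $F$ is EA-equivalent to a permutation.
\item[(iii)] There are $e\in\gf_q$ and a linear map $L_0:\gf_q\to E$ such that
$$(x+e)^3+G(x)+L_0(x)$$
is a permutation of $\gf_q$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). Assume (i), and take $Z_1,Z_2$ as in Result \ref{criterion}. Their projections to the second coordinate together span $\gf_q$. So one of them, say $Z$, has a projection $Y$ of dimension $t\ge(n+1)/2$. Put
$$K=\{\alpha:\ (\alpha,0)\in Z\},\qquad X=K^\perp,\qquad U=Y\cap H.$$
Then $\dim K=n-t$, $\dim X=t$ and $\dim U\ge t-c$.

For $\beta\in H$ we have $W_F(\alpha,\beta)=W_{x^3}(\alpha,\beta)$. Let $\beta\in U$ be nonzero, and choose $\alpha$ with $(\alpha,\beta)\in Z$. Then $(\alpha+\kappa,\beta)\in Z$ for every $\kappa\in K$, and (\ref{gold}) gives
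$$\tr\big((\alpha+\kappa)\beta^{-1/3}\big)=0\qquad\mbox{for all }\kappa\in K.$$
Hence $\beta^{-1/3}\in X$. So $U$ and $X$ satisfy the hypotheses of Theorem \ref{span}, and we conclude that $t=n$.

It follows that $Z=\{(\ell(\beta),\beta):\beta\in\gf_q\}$ for a linear map $\ell$. Put $L=\ell^*$. For every $\beta\ne0$,
$$\sum_{x\in\gf_q}\psi\big(\beta(F(x)+L(x))\big)=W_F(\ell(\beta),\beta)=0,$$
so $F+L$ is a permutation.

By (\ref{gold}), the map $\ell$ satisfies the hypothesis of Lemma \ref{linear}. It therefore agrees on $H$ with the adjoint of $x\mapsto e^2x+ex^2$, for some $e$. Thus $L_0(x)=L(x)+e^2x+ex^2$ takes its values in $H^\perp=E$. The function in (iii) is then $F(x)+L(x)+e^3$, which is a permutation.
\end{proof}

We now show that, for the functions of Result \ref{bcl}, the very relation that makes them APN prevents (iii) from holding.

\begin{theorem}\label{main}
Let $\Lambda:\gf_q\to\gf_q$ be a linear map of rank $c\ge1$, and let $n\ge10c+5$ be odd. If
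$$F(x)=x^3+\Lambda(x^9)$$
is APN, then $F$ is an AB function that is not CCZ-equivalent to a permutation.
\end{theorem}

\begin{proof}
The function $F$ is AB because it is quadratic and APN, and $n$ is odd. Let $E$ be the image of $\Lambda$, and suppose that $F$ is CCZ-equivalent to a permutation. In Theorem \ref{ccztoea}(iii) we replace $x$ by $x+e$ and drop the constant term. This shows that $F+L_1$ is a permutation for some linear map $L_1:\gf_q\to E$, namely $L_1(x)=L_0(x)+\Lambda(e^8x+ex^8)$.

Fix a nonzero $u\in E$. For $a\ne0$ put
$$z(a)=u^4a^{-3}+u^2a^3+ua^6.$$
We use the following identity, which underlies the construction in \cite{bcl-1}:
\begin{equation}\label{nine}
a^2x+ax^2=v\quad\Longrightarrow\quad a^8x+ax^8=v^4a^{-3}+v^2a^3+va^6.
\end{equation}
To check it, put $x=at$ and $y=t^2+t=v/a^3$, and note that $t^8+t=y^4+y^2+y$. The equation on the left of (\ref{nine}) has a solution $x$ exactly when $\tr(v/a^3)=0$.

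If $\tr(u/a^3)=0$, we solve it with $v=u$. Then $x\notin\{0,a\}$ and
$$F(x+a)+F(x)+F(a)+F(0)=u+\Lambda(z(a)).$$
This is nonzero because $F$ is APN.

If $\tr(u/a^3)=1$, we solve it with $v=u+a^3$, which is possible as $\tr(1)=1$. Then $(x+a)^3+x^3=u$, and (\ref{nine}) gives $(x+a)^9+x^9=z(a)$. Hence
$$(F+L_1)(x+a)+(F+L_1)(x)=u+\Lambda(z(a))+L_1(a).$$
This is nonzero because $F+L_1$ is a permutation.

For $\theta\in\{0,1\}$ and a linear map $M:\gf_q\to E$, let $N(\theta,M)$ be the number of $a\ne0$ with
$$\tr(u/a^3)=\theta\qquad\mbox{and}\qquad\Lambda(z(a))+M(a)=u.$$
We have just shown that
\begin{equation}\label{zeros}
N(0,0)=N(1,L_1)=0.
\end{equation}

We now estimate these numbers. The characters of $E$ are $x\mapsto\psi(\mu x)$ with $\mu\in\gf_q/H$. Both $\Lambda^*$ and $M^*$ vanish on $H$, and $\Lambda^*$ is injective on $\gf_q/H$. By orthogonality,
$$2^{c+1}N(\theta,M)=\sum_{\mu\in\gf_q/H}\ \sum_{\nu\in\{0,1\}}(-1)^{\nu\theta}\psi(\mu u)\sum_{a\in\gf_q^*}\psi(f_{\mu,\nu}(a)),$$
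where, with $\gamma=\Lambda^*(\mu)$,
$$f_{\mu,\nu}(a)=(\gamma u^4+\nu u)\,a^{-3}+M^*(\mu)\,a+\big(\gamma u^2+(\gamma u)^{1/2}\big)a^3.$$
This Laurent polynomial is zero exactly when $\gamma=\nu u^{-3}$ and $M^*(\mu)=0$. That happens for $(\mu,\nu)=(0,0)$. The only other possibility is $(\mu_0,1)$, where $\mu_0$ is the unique solution of $\Lambda^*(\mu_0)=u^{-3}$, if there is one. Define
$$\chi(\theta,M)=\begin{cases}(-1)^\theta\psi(\mu_0u)&\mbox{if $\mu_0$ exists and }M^*(\mu_0)=0,\\ 0&\mbox{otherwise.}\end{cases}$$
Applying Result \ref{weil} to all the nonzero $f_{\mu,\nu}$, we get
$$\big|2^{c+1}N(\theta,M)-(q-1)\big(1+\chi(\theta,M)\big)\big|\le2^{c+1}\cdot6\sqrt q<q-1.$$
So $N(\theta,M)=0$ forces $\chi(\theta,M)=-1$.

By (\ref{zeros}), $\chi(0,0)=-1$. Hence $\mu_0$ exists and $\psi(\mu_0u)=-1$. But then $\chi(1,L_1)$ is $0$ or $1$, so $N(1,L_1)>0$. This contradicts (\ref{zeros}).
\end{proof}

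\begin{corollary}\label{families}
For every odd $n\ge15$, the AB functions $F_1$ of Result \ref{bcl}, and in particular $x^3+\tr(x^9)$, are not CCZ-equivalent to permutations. The same holds for $F_2$ and $F_3$ for every odd $n\ge27$ divisible by $3$.
\end{corollary}

\begin{proof}
Each of these functions has the form $x^3+\Lambda(x^9)$. For $F_1$ the map $\Lambda$ has rank $1$. For $F_2$ and $F_3$ it has rank $2$, since the maps $y\mapsto y+y^2$ and $y\mapsto y^2+y^4$ have rank $2$ on $\gf_8$. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
The rank of $G$ cannot be left unrestricted in Theorem \ref{ccztoea}. For odd $n\ge5$, the function $x^3+(x^2+x)\tr(x^3+x)$ is CCZ-equivalent to the permutation $x^3$ \cite{bcp}, but it is not EA-equivalent to any permutation \cite{liwang-2}.
\end{remark}

\section{Conclusions}
We studied the span of the elements $\beta^{-1/3}$ as $\beta$ runs over a subspace of $\gf_{2^n}$, $n$ odd, of dimension at least about $n/2$. This span is either the whole field or larger than the subspace by a number of dimensions proportional to $n$. It follows that a perturbation of $x^3$ of rank at most $(n-5)/10$ is CCZ-equivalent to a permutation only if it is EA-equivalent to one. As a consequence, in every odd dimension $n\ge15$ there is a quadratic AB function whose CCZ-class contains no permutation. So the conjecture of Carlet, Charpin and Zinoviev cannot be rescued by passing to CCZ-equivalence, even for quadratic functions and large $n$.

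We have not settled the remaining cases. The argument does not cover $x^3+\tr(x^9)$ for odd $n\le13$, and it gives no information on the existence of APN permutations in even dimension. We also do not know whether conditions (i) and (ii) of Theorem \ref{ccztoea} are equivalent for every quadratic AB function.

\end{document}
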